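\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hecke}{\mathbf H}
\newcommand{\cat}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\KK}{\mathbb K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\M}{\mathsf M}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Hess}{\mathsf{Hess}}
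\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\HH}{HH}

\title{Hessenberg character for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brosnan, Hong and Lee attached to a Weyl group $W$ a trace on its Iwahori--Hecke algebra, the Hessenberg character. They showed that it computes the cohomology of the Hessenberg varieties of smooth elements of $W$, and that it is given by Lusztig's Fourier pairing. We extend these theorems to every finite Coxeter group, and from smooth to rationally smooth elements. In the noncrystallographic types, the pairing which appears is the exotic Fourier transform of Lusztig and Malle.

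The Hessenberg functor is defined on Soergel bimodules by means of splines with coefficients in the stalk at the identity. We identify it with a twisted trace of the Hecke category. This deforms the dot action into an action of the Hecke algebra, and yields a formula for the Hessenberg character without cancellation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system with geometric representation $V$ over $\RR$. Set $R=\Sym V^*$, with $V^*$ in degree two, and write $R_+$ for its augmentation ideal. For a reflection $t\in W$, let $\alpha_t\in V^*$ be an equation of its hyperplane.

Let $\Psi$ be a set of reflections. A \emph{spline} for $\Psi$ is a function $f:W\to R$ such that
\[
f(x)-f(xt)\in x(\alpha_t)R\qquad\text{for all }x\in W,\ t\in\Psi.
\]
Splines form an $R$-module, on which $W$ acts by the \emph{dot action} $(yf)(x)=y(f(y^{-1}x))$. We write $P_\Psi(u)$ for the graded character of the quotient of this module by $R_+$, with degree $2j$ recorded by $u^j$. Suppose that $W$ is a Weyl group and that $\Psi$ is given by the negative roots of a Hessenberg space $H$. Then $P_\Psi(u)$ is the graded character $P_H(u)$ of the cohomology of a regular semisimple Hessenberg variety \cite{Tym,AHMMS}.

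Let $\hecke$ be the Iwahori--Hecke algebra of $W$ over $\cA=\ZZ[v^{\pm1}]$, where $u=v^2$. Let $C'_w$ be its Kazhdan--Lusztig basis, and put $\widehat C_w=v^{\ell(w)}C'_w$. For the Weyl group of a reductive group $G$, Brosnan, Hong and Lee \cite{BHL} construct an $\cA$-linear map $\widehat h:\hecke\to\Rep W\otimes\cA$, the \emph{Hessenberg character}. They prove that $\widehat h$ is a trace, that $\widehat h(\widehat C_w)=P_{H_w}(u)$ if the Schubert variety of $w$ is smooth and $H_w$ is given by its tangent space, and that
\begin{equation}\label{eq:formula}
\widehat h(\widehat C_w)=\sum_{\chi,\psi\in\Irr W}\{\chi,\psi\}\,\widetilde\psi(\widehat C_w)\,\chi
\end{equation}
for all $w$ \cite[Theorems~A and~B, Corollary~C]{BHL}. Here $\widetilde\psi$ is the character of $\hecke$ which specializes to $\psi$, and $\{\,,\}$ is Lusztig's Fourier pairing. The same formula for the intersection cohomology of Lusztig varieties was found independently by Trinh \cite{Tri26}, building on work of Abreu and Nigro \cite{AN}.

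All of these arguments use sheaves on $G$ or its Lie algebra. On the other hand, splines are defined for every finite Coxeter group; the dihedral case is studied in \cite{BHLMP}. The right-hand side of \eqref{eq:formula} is defined as well, because Lusztig and Malle have produced Fourier pairings in types $I_2(m)$, $H_3$ and $H_4$ by imitating the numerical properties of the crystallographic ones \cite{Lus93,Lus94}. Our aim is to prove the three theorems above with no group $G$ available.

\subsection{Hessenberg functor and Hessenberg character}

We take the Hecke category $\cat$ to be the category of Soergel bimodules over $R$. Its split Grothendieck ring is $\hecke$, and the indecomposable bimodule $B_w$ has class $C'_w$ \cite{Soe07,EW14}. We write tensor products over $R$ by juxtaposition.

Every $B\in\cat$ has a stalk $E=E(B)$ and a costalk $E'=E'(B)\subset E$ at the identity $e\in W$. These are free $R$-modules of the same rank (Subsection~\ref{ss:stalks}). For a reflection $t$, set
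\[
E_t=\{m\in E: pm\in E'+\alpha_tE\text{ for some }p\in R\setminus\alpha_tR\},
\]
and define
\begin{equation}\label{eq:M}
\M(B)=\{(m_x)_{x\in W}\in E^{\oplus W}: m_x-m_{xt}\in E_t\text{ for all $x$ and all reflections }t\}.
\end{equation}
We let $R\otimes R$ and $W$ act on $E^{\oplus W}$, and hence on $\M(B)$, by
\begin{equation}\label{eq:actions}
(rmr')_x=x^{-1}(r)\,r'\,m_x,\qquad (ym)_x=m_{y^{-1}x}.
\end{equation}
The \emph{Hessenberg functor} sends $B$ to the graded $W$-module
\[
\Hess(B)=\M(B)/R_+\M(B).
\]
Its graded character depends only on the class of $B$, and defines the \emph{Hessenberg character} $\widehat h:\hecke\to\Rep W\otimes\cA$.

\begin{itheorem}[Theorem~\ref{thm:comparison} and Proposition~\ref{prop:lusztig}]\label{A}
Let $W$ be any finite Coxeter group. For $B,B'\in\cat$, the $R$-module $\M(B)$ is free, and there is a natural isomorphism
\[
\Hess(BB')\simeq\Hess(B'B).
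\]
Thus $\widehat h$ is a trace. If $W$ is a Weyl group, then $\M(B_w)$ is, up to shift, the torus-equivariant intersection cohomology of a regular semisimple Lusztig variety, and $\widehat h$ agrees with the character of \cite{BHL}.
\end{itheorem}

An element $w$ is \emph{rationally smooth} if the Kazhdan--Lusztig polynomial $P_{e,w}$ equals $1$. Let $\Psi_w$ be the set of reflections $t\le w$.

\begin{itheorem}[Subsection~\ref{ss:smooth}]\label{B}
If $w$ is rationally smooth, then $\widehat h(\widehat C_w)=P_{\Psi_w}(u)$.
\end{itheorem}

The space $\Hess(B_w)$ has dimension $|W|P_{e,w}(1)$, and a regular semisimple Hessenberg variety has total Betti number $|W|$. Hence no other $w$ can satisfy $\widehat h(\widehat C_w)=P_H(u)$.

\subsection{Character formulas}

The following is the main theorem of this paper.

\begin{itheorem}[Section~\ref{s:fourier}]\label{C}
Formula \eqref{eq:formula} holds for every finite Coxeter group $W$ and every $w\in W$, where $\{\,,\}$ is the pairing of Lusztig and Malle.
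\end{itheorem}

For Weyl groups, we deduce this from Theorem~\ref{A} and \cite{BHL}. In the other types there is no multiplicity formula for character sheaves to appeal to. We replace it by the next result, whose proof is the same in all types. Write $C'_xC'_y=\sum_zh_{x,y,z}C'_z$. For a two-sided cell $c$, let $\cD_c$ be its set of distinguished involutions and $\cF_c\subset\Irr W$ its family.

\begin{itheorem}[Theorems~\ref{thm:comparison} and~\ref{thm:cells}]\label{D}
Let $W$ be any finite Coxeter group.
\begin{enumerate}
\item For $B\in\cat$, there is a graded $\hecke$-module $\mathsf D(B)$, functorial in $B$ and free over $\RR[v^{\pm1}]$, whose specialization at $v=1$ is $\Hess(B)$.
\item To each $z\in W$ one can attach a character $\Theta_z$ of $W$, possibly zero, with constituents in the family of the cell of $z$, such that for every $w\in W$
\[
\widehat h(C'_w)=\sum_c\ \sum_{d\in\cD_c}\ \sum_{z\in c}h_{d,w,z}\,\Theta_z.
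\]
\end{enumerate}
\end{itheorem}

In part (1), $\hecke$ acts separately on each graded piece. The exotic pairings can have irrational and negative entries, so the following consequence is not visible from their definition.

\begin{icorollary}\label{E}
For $w\in W$ and $\chi\in\Irr W$, the polynomial $\sum_\psi\{\chi,\psi\}\widetilde\psi(\widehat C_w)$ lies in $\ZZ_{\ge0}[u]$. It is palindromic and unimodal with center $\ell(w)/2$.
\end{icorollary}

We treat only the $W$-representations attached to the Hecke category. For Weyl groups, the functor of \cite{BHL} also has a nonprincipal part, for which we give no analogue. We prove nothing about Hessenberg spaces which do not arise from an element of $W$, or about the positivity conjectures of \cite[Section~9]{BHL}. For these questions in type $C$, see Jeong and Lee \cite{JL}.

\subsection{Relation to the trace of the Hecke category}

We prove Theorems~\ref{A} and~\ref{D} by identifying $\M(B)$ with the trace of the functor $X\mapsto XB$ on $\cat$. The trace of the identity functor was computed by Elias and Lauda \cite{EL}, and its derived version by Gorsky, Hogancamp and Wedrich \cite{GHW}. For Weyl groups, related modules were constructed geometrically by Trinh \cite{Tri21}.

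Following an idea of Beliakova, Putyra and Wehrli \cite{BPW}, we insert a parameter $\xi$ in the trace relation. At $\xi=1$ we recover $\M(B)$. At $\xi=0$ only the multiplicities of $B_x$ in $B_xB$ remain, and we analyze them one cell at a time with the relative hard Lefschetz theorem of Elias and Williamson \cite{EW21}. This step is modeled on truncated convolution, which describes unipotent character sheaves through the center of the asymptotic Hecke category \cite{BFO,Lus15}. Rogel and Thiel \cite{RT} compare that center with the exotic Fourier matrices. We do not need to determine it.

\subsection{Organization}

Section~\ref{s:soergel} collects the results we use on Soergel bimodules and cells. The deformed trace is studied in Section~\ref{s:trace}. Section~\ref{s:hess} compares it with $\M(B)$ and contains the proofs of Theorems~\ref{A}, \ref{B} and~\ref{D}(1). Theorem~\ref{D}(2) is proved in Section~\ref{s:cells}, and Theorem~\ref{C} in Section~\ref{s:fourier}.

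\section{Soergel bimodules and cells}\label{s:soergel}

Everything in this section is known. Our references for Soergel bimodules are \cite{Soe07,EW14,EW16}.

\subsection{Notations}

The standard basis $T_w$ of $\hecke$ satisfies $(T_s+1)(T_s-u)=0$, and $C'_s=v^{-1}(1+T_s)$. Let $\tau:\hecke\to\cA$ be the coefficient of $T_e$. Graded dimensions and ranks record degree $k$ by $v^k$. Shifts are defined by $X(n)^k=X^{n+k}$, so that $[X(n)]=v^{-n}[X]$ in $\hecke$.

We write $\Hom^k$ for bimodule maps of degree $k$, and $\Hom=\bigoplus_k\Hom^k$. The tensor product of a map $f$ with the identity of $X$ is written $Xf$ or $fX$. Composition is always written $\circ$. Every object of $\cat$ is a finite direct sum of objects $B_x(n)$, and
\begin{equation}\label{eq:hom}
\Hom^k(B_x,B_y)=0\quad(k<0),\qquad \Hom^0(B_x,B_y)=\delta_{x,y}\RR.
\end{equation}
The object $B_{x^{-1}}$ is dual to $B_x$, with unit $R\to B_xB_{x^{-1}}$ and counit $B_{x^{-1}}B_x\to R$ of degree zero. The left and right actions of $R^W$ agree on every object, and $R\otimes_{R^W}R$ belongs to $\cat$.

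\subsection{Stalks and light leaves}\label{ss:stalks}

Let $Q$ be the fraction field of $R$. For $X\in\cat$, there is a decomposition $X\otimes_RQ=\bigoplus_{x\in W}X_{Q,x}$, where $rm=m\,x^{-1}(r)$ for $m\in X_{Q,x}$. It satisfies
\begin{equation}\label{eq:localization}
(YX)_{Q,x}=\bigoplus_yY_{Q,y}\otimes_QX_{Q,y^{-1}x},\qquad [X]|_{v=1}=\sum_x(\dim_QX_{Q,x})\,x.
\end{equation}
The \emph{stalk} $X^x$ is the image of $X$ in $X_{Q,x}$. It is a free right $R$-module. We set
\[
E(B)=B^e,\qquad E'(B)=B\cap B_{Q,e}=\Hom(R,B).
\]
The graded rank of $E(B)$ is $\tau([B])$. For $B=B_w$, this is $v^{-\ell(w)}P_{e,w}(v^2)$, and $E'(B_w)$ is free of graded rank $v^{\ell(w)}P_{e,w}(v^{-2})$.

For a word $\underline w=(s_1,\dots,s_r)$ in $S$, let $B_{\underline w}=B_{s_1}\cdots B_{s_r}$. For $\mathbf e\in\{0,1\}^r$, let $w^{\mathbf e}=s_1^{e_1}\cdots s_r^{e_r}$. Fix a reduced word for each $x\in W$, and let $P_x$ be the corresponding bimodule. Libedinsky's construction provides homogeneous maps $P_y\to P_yB_s$ and $P_{ys}\to P_yB_s$ for all $y\in W$ and $s\in S$. Composing these, one letter at a time, gives maps
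\[
\lambda_{y,\mathbf e}:P_{yw^{\mathbf e}}\longrightarrow P_yB_{\underline w}.
\]
The \emph{double leaves theorem} \cite{Lib}, \cite[Section~6]{EW16} gives a basis of the left $R$-module $\Hom(B_{\underline x},B_{\underline w})$. It is indexed by the pairs $(\mathbf f,\mathbf e)$ with $x^{\mathbf f}=w^{\mathbf e}$, and its elements have the form $\lambda_{e,\mathbf e}\circ l_{\mathbf f}$ with $l_{\mathbf f}:B_{\underline x}\to P_{x^{\mathbf f}}$.

\subsection{Multiplicity spaces}

For $X\in\cat$, let $\mu_y(X)=\bigoplus_k\mu^k_y(X)$ be the quotient of $\Hom(B_y,X)$ by the span of the maps $f\circ g$ in which $g:B_y\to B_z$ has positive degree, for some $z$. A map $X\to X'$ of degree $j$ induces $\mu_y^k(X)\to\mu_y^{k+j}(X')$. By \eqref{eq:hom}, the inclusions of the summands $B_y(-k)$ in a decomposition of $X$ form a basis of $\mu_y^k(X)$. In particular, a homogeneous map $B_y\to X$ is split injective if and only if its class is nonzero.

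Fix a regular dominant $\rho\in V^*$, and let $L$ be the endomorphism $m\otimes m'\mapsto m\rho\otimes m'$ of $B_xB_z$. The \emph{relative hard Lefschetz theorem} \cite{EW21} states that
\begin{equation}\label{eq:HL}
L^k:\mu_y^{-k}(B_xB_z)\xrightarrow{\ \sim\ }\mu_y^k(B_xB_z)\qquad(k\ge0).
\end{equation}

\subsection{Cells}\label{ss:cells}

Write $y\preceq x$ for the preorder generated by the condition that $C'_y$ occurs in an element of $\hecke C'_x\hecke$. Its equivalence classes are the two-sided cells. Let $a(y)$ be the largest degree of any $h_{x,z,y}$, so that
\begin{equation}\label{eq:bound}
\mu_y^k(B_xB_z)=0\qquad\text{for }|k|>a(y).
\end{equation}
Let $\gamma_{x,z}^y$ be the coefficient of $v^{\pm a(y)}$ in $h_{x,z,y}$. By \cite{EW14} and \cite[Chapter~15]{Lus03}, Lusztig's properties P1--P15 hold for $W$. We use the following consequences \cite[Chapters~14 and~18]{Lus03}.
\begin{enumerate}
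\item[(J1)] The function $a$ is constant on two-sided cells. If $\Hom^k(R,B_z)\ne0$, then $k\ge a(z)$, and equality forces $z$ to be a distinguished involution.
\item[(J2)] The rule $t_xt_z=\sum_y\gamma_{x,z}^yt_y$ defines an associative $\RR$-algebra $J=\bigoplus_cJ_c$. Here $J_c$ has basis $(t_z)_{z\in c}$ and unit $\sum_{d\in\cD_c}t_d$.
\item[(J3)] For $x,y\in c$ and $w\in W$, we have $h_{x,w,y}=\sum_{d\in\cD_c}\sum_{z\in c}h_{d,w,z}\gamma_{x,z}^y$.
\end{enumerate}
By (J3), right multiplication by $C'_w$ on the cell module of $c$ is right multiplication on $J_c$ by
\[
\Phi_c(C'_w)=\sum_{d\in\cD_c}\sum_{z\in c}h_{d,w,z}t_z.
\]
The homomorphism $\Phi=\sum_c\Phi_c$ is an isomorphism over $\RR(v)$, and also at $v=1$. Thus $J\simeq\RR[W]$ is split semisimple. If $\psi_J$ is the character of $J$ corresponding to $\psi\in\Irr W$, then $\widetilde\psi=\psi_J\circ\Phi$. The \emph{family} $\cF_c$ consists of those $\psi$ for which $\psi_J$ is a character of $J_c$.

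Let $\psi\in\cF_c$. In the module with character $\widetilde\psi$, the element $C'_y$ acts by zero unless $c\preceq y$. The element $\sum_{d\in\cD_c}C'_d$ acts invertibly, since the leading coefficient of its image under $\Phi_c$ is the unit of $J_c$.

\section{The deformed trace}\label{s:trace}

We attach to $B\in\cat$ a module over $\Lambda=\RR[\xi^{\pm1}]$, and compute it near $\xi=0$ and at $\xi=1$.

\subsection{Definition and Hecke action}

\begin{definition}
Let $\Tr(B)$ be the $\Lambda$-module generated by symbols $\cl f$, for $X\in\cat$ and $f\in\Hom(X,XB)$. The symbols are $\RR$-linear in $f$ and satisfy
\begin{equation}\label{eq:relation}
\cl{f\circ g}=\xi^{\deg g}\cl{gB\circ f}
\end{equation}
for homogeneous $g:X\to X'$ and $f:X'\to XB$. We grade $\Tr(B)$ by the degree of $f$, with $\xi$ in degree zero.
\end{definition}

A homogeneous map $\psi:B\to B'$ induces the map $\cl f\mapsto\cl{X\psi\circ f}$, of the same degree. Suppose that $X=\bigoplus_jB_{x_j}(n_j)$, with inclusions $i_j$ of degree $-n_j$ and projections $p_j$ of degree $n_j$. Writing $f=\sum_j(f\circ i_j)\circ p_j$, we obtain
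\begin{equation}\label{eq:reduce}
\cl f=\sum_j\xi^{n_j}\cl{p_jB\circ f\circ i_j}.
\end{equation}
An object $Y\in\cat$ acts on $\Tr(B)$ by $\cl f\mapsto\cl{Yf}$. If $Y=\bigoplus_jB_{y_j}(n_j)$, the same computation gives $\cl{Yf}=\sum_j\xi^{n_j}\cl{B_{y_j}f}$. Hence each graded piece $\Tr^k(B)$ is an $\hecke$-module on which $v$ acts as $\xi^{-1}$. This action is natural in $B$.

\begin{lemma}\label{lem:rotation}
There is a natural isomorphism of graded $\hecke$-modules $\Tr(BB')\simeq\Tr(B'B)$.
\end{lemma}

\begin{proof}
Send the class of $f:X\to XBB'$ to the class of $fB:XB\to(XB)B'B$. This respects \eqref{eq:relation} and the action of $\hecke$, and it is natural for maps of degree zero by \eqref{eq:relation}. There is a similar map in the other direction, and the composite sends $\cl f$ to $\cl{fBB'}$. Applying \eqref{eq:relation} to $\mathrm{id}\circ f$ gives $\cl f=\xi^{\deg f}\cl{fBB'}$. So both composites are invertible.
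\end{proof}

\subsection{The fiber at zero}

Let $\OO=\RR[\xi]_{(\xi)}$ and $\KK=\RR(\xi)$. Let $I\subset W$ be a lower set for $\preceq$. Write $\Tr_I(B)\subset\Tr(B)\otimes_\Lambda\KK$ for the $\OO$-span of the classes of all maps $B_x\to B_xB$ with $x\in I$.

\begin{proposition}\label{prop:zero}
Choose homogeneous maps $f_{x,i}:B_x\to B_xB$ which lift a basis of $\mu_x(B_xB)$. The classes $\cl{f_{x,i}}$ with $x\in I$ form an $\OO$-basis of $\Tr_I(B)$. Sending $\cl f$ to the class of $f$ gives a natural isomorphism
\[
\Tr_I(B)/\xi\Tr_I(B)\simeq\bigoplus_{x\in I}\mu_x(B_xB).
\]
In particular, $\Tr(B)\otimes_\Lambda\KK$ has dimension $|W|\rk E(B)$.
\end{proposition}

\begin{proof}
Let $P=\bigoplus_xB_x$, $A=\Hom(P,P)$ and $F=\Hom(P,PB)$. By \eqref{eq:hom}, the algebra $A$ is nonnegatively graded, and $A^0$ is a product of copies of $\RR$ indexed by $W$. We may therefore make $F[\xi]$ into an $A$-bimodule by
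\[
f\cdot g=f\circ g,\qquad g\cdot f=\xi^{\deg g}\,gB\circ f.
\]
Let $N=\HH_0(A,F[\xi])$ be its zeroth Hochschild homology. The obvious map $N[\xi^{-1}]\to\Tr(B)$ is an isomorphism, with inverse given by the right-hand side of \eqref{eq:reduce}.

On $F_0=F[\xi]/\xi F[\xi]$, the left action of $A$ factors through $A^0$. Hence $F_0=\bigoplus_xS_x\otimes_\RR\Hom(P,B_xB)$, where $S_x$ is the one-dimensional left module indexed by $x$. The right $A$-module $\Hom(P,B_xB)$ is projective. It follows that
\[
\HH_i(A,F_0)=\bigoplus_x\operatorname{Tor}_i^A(\Hom(P,B_xB),S_x)
\]
vanishes for $i>0$ and equals $\bigoplus_x\mu_x(B_xB)$ for $i=0$. By the long exact sequence, $\xi$ is injective on $N$, with cokernel $\bigoplus_x\mu_x(B_xB)$. Each graded piece of $N$ is finitely generated over $\RR[\xi]$. This proves the first two assertions for $I=W$.

Now let $x\in I$, and suppose that $f:B_x\to B_xB$ has class zero in $\mu_x(B_xB)$. Then $f=\sum_ji_j\circ g_j$, where $i_j:B_{y_j}\to B_xB$ includes a summand and $g_j$ has positive degree. Since $y_j\preceq x$, relation \eqref{eq:relation} gives $\cl f\in\xi\Tr_I(B)$. By Nakayama's lemma, applied in each degree, $\Tr_I(B)$ is spanned by the $\cl{f_{x,i}}$ with $x\in I$.

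Finally, $\sum_x\dim\mu_x(B_xB)$ is the trace of right multiplication by $[B]|_{v=1}$ on $\RR[W]$. This is $|W|\rk E(B)$ by \eqref{eq:localization}.
\end{proof}

\subsection{The fiber at one}

Set $\Tr_1(B)=\Tr(B)/(\xi-1)\Tr(B)$. It carries an action of $W$, and it is a left $R$-module by $r\cl f=\cl{rf}$.

Fix a homogeneous basis $(e_i)$ of $E=E(B)$. Composing $f:X\to XB$ with the projection $XB\to X\otimes_RE$, we obtain a map $\sum_if_i\otimes e_i$, where the $f_i$ are bimodule endomorphisms of $X$. Define
\[
\loc(f)_x=\sum_i\operatorname{tr}(f_i\mid X^x)\,e_i\in E,
\]
where the trace is taken on the free right $R$-module $X^x$. Since traces are cyclic, this defines a map $\loc:\Tr_1(B)\to E^{\oplus W}$. It is left $R$-linear for the action \eqref{eq:actions}. By \eqref{eq:localization},
\[
\loc(Yf)_x=\sum_y(\dim_QY_{Q,y})\loc(f)_{y^{-1}x},
\]
so it is also $W$-equivariant.

\begin{lemma}\label{lem:image}
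The image of $\loc$ is an $R$-subbimodule of $E^{\oplus W}$. It contains $(E')^{\oplus W}$ and all constant tuples.
\end{lemma}

\begin{proof}
Right multiplication by $r\in R$ is an endomorphism of $B$, so the image is stable under the right action. Taking $X=R$ gives all tuples supported at $e$ with value in $E'$. Their $W$-translates span $(E')^{\oplus W}$.

Next take $X=R\otimes_{R^W}R$. For $b\in B$, there is a map $f:X\to XB=R\otimes_{R^W}B$ with $f(1\otimes1)=1\otimes b$. The endomorphisms $f_i$ are right multiplications by the coordinates of the image $\bar b\in E$. Every stalk of $X$ has rank one, so $\loc(f)_x=\bar b$ for all $x$.
\end{proof}

\begin{proposition}\label{prop:one}
The map $\loc$ is injective, and $\Tr_1(B)$ is a free left $R$-module of rank $|W|\rk E$.
\end{proposition}

\begin{proof}
Both assertions pass to shifts, direct sums and summands, so we may assume that $B=B_{\underline w}$. By Lemma~\ref{lem:image}, the image of $\loc$ has rank $|W|\rk E$. It suffices to generate $\Tr_1(B)$ by this many elements. The argument adapts the use of light leaves in \cite{EL}.

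Let $N_n\subset\Tr_1(B)$ be spanned by the classes $\cl{f\circ g}=\cl{gB\circ f}$ with
\[
f:P_x\to P_yB,\qquad g:P_y\to P_x,\qquad \ell(x)+\ell(y)\le n.
\]
These submodules exhaust $\Tr_1(B)$, because $B_x$ is a summand of $P_x$. By the double leaves theorem, $f$ is a sum of maps
\[
g_2B\circ\lambda_{y',\mathbf e}\circ g_1,\qquad g_1:P_x\to P_{x'},\quad g_2:P_{y'}\to P_y,
\]
where $y'\le y$ and $x'=y'w^{\mathbf e}\le x$. Such a term contributes $\cl{\lambda_{y',\mathbf e}\circ g_1\circ g\circ g_2}$, which lies in $N_{n-1}$ unless $(x',y')=(x,y)$. Hence $N_n/N_{n-1}$ is spanned by classes $\cl{\lambda_{y,\mathbf e}\circ g}$ with $g:P_y\to P_x$ and $x=yw^{\mathbf e}$.

Expand $g$ in double leaves. Each of them factors through some $P_z$ with $z\le x$ and $z\le y$. If $z<x$ or $z<y$, the resulting class lies in $N_{n-1}$. Otherwise $z=x=y$, and there is exactly one such double leaf. We obtain one generator for each pair $(y,\mathbf e)$ with $w^{\mathbf e}=e$. By \eqref{eq:localization}, there are $|W|\rk E$ such pairs.
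\end{proof}

Let $\mathsf D(B)$ be the quotient of $\Tr(B)$ by its $\Lambda$-torsion. It is a graded $\hecke$-module. By Proposition~\ref{prop:zero}, it is free over $\Lambda$ of total rank $|W|\rk E$.

\begin{proposition}\label{prop:deformation}
The natural map $\Tr_1(B)\to\mathsf D(B)/(\xi-1)\mathsf D(B)$ is surjective and $W$-equivariant, with kernel $R_+\Tr_1(B)$. In particular, $\Tr_1(B_w)$ has graded rank $\sum_xh_{x,w,x}$.
\end{proposition}

\begin{proof}
Left multiplication by a homogeneous $r\in R_+$ commutes with every bimodule map. Relation \eqref{eq:relation} therefore gives $(1-\xi^{\deg r})\cl{rf}=0$, so the kernel contains $R_+\Tr_1(B)$. By Proposition~\ref{prop:one}, these two subspaces have the same finite codimension. The graded rank is now given by Proposition~\ref{prop:zero}.
\end{proof}

\section{Hessenberg character}\label{s:hess}

We begin with a criterion for a submodule of $E^{\oplus W}$ to equal $\M(B_w)$. We apply it first to the trace and then to Lusztig varieties.

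\subsection{Comparison with the trace}

\begin{lemma}\label{lem:criterion}
Let $E=E(B_w)$, and let $N\subset E^{\oplus W}$ be a graded $R$-subbimodule which contains $(E')^{\oplus W}$ and the constant tuples. Suppose that $N$ is free as a left $R$-module, and that its graded rank is invariant under $v\mapsto v^{-1}$. Then $N=\M(B_w)$. Moreover, the determinant of $E'\subset E$ is a scalar multiple of $\prod_t\alpha_t^{n_t}$, where $n_t$ is the length of $E/E_t$ localized at $\alpha_tR$.
\end{lemma}

\begin{proof}
The module $N$ is finitely generated and free over $R^W$. It is therefore maximal Cohen--Macaulay, and hence free, as a right $R$-module. Its graded rank is the same on both sides. All localizations and determinants below refer to the right action.

Let $-\delta$ be the sum of the degrees of a homogeneous basis of $E$. The corresponding sum is $\delta$ for $E'$, and it is zero for $N$ by hypothesis. Thus
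\begin{equation}\label{eq:dets}
\deg\det(E'\subset E)=2\delta,\qquad \deg\det(N\subset E^{\oplus W})=|W|\delta.
\end{equation}

Let $\fp\subset R$ be a prime of height one. For $x\in W$, let $I_x$ be the kernel of the map $R\otimes_\RR R_\fp\to R_\fp$, $r\otimes r'\mapsto x^{-1}(r)r'$. If $x\ne y$ and $I_x+I_y$ is a proper ideal, then $x^{-1}-y^{-1}$ maps $V^*$ into $V^*\cap\fp$, which has dimension at most one. This forces $y=xt$ and $\fp=\alpha_tR$ for a reflection $t$.

Suppose that $\fp$ is not of this form. By the Chinese remainder theorem, $N_\fp$ is stable under the projection to each coordinate. Since it contains the constant tuples, $N_\fp=E_\fp^{\oplus W}$.

Suppose that $\fp=\alpha_tR$. Then $N_\fp$ is stable under the projection to each pair of coordinates $\{x,xt\}$. In these coordinates it contains $(m,m)$ for $m\in E$, and its left multiple $(\alpha_tm,-\alpha_tm)$ by $x(\alpha_t)$. It also contains $(m',0)$ for $m'\in E'$. Consequently,
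\begin{equation}\label{eq:local}
N_\fp\supset\{m\in E_\fp^{\oplus W}:m_x-m_{xt}\in(E_t)_\fp\text{ for all }x\}.
\end{equation}
The right-hand side has colength $|W|n_t/2$. Since $\alpha_t$ has degree two and $E'\subset E_t$, we obtain
\[
\deg\det(N\subset E^{\oplus W})\le|W|\sum_tn_t\le\frac{|W|}2\deg\det(E'\subset E).
\]
By \eqref{eq:dets}, both inequalities are equalities. The second gives the assertion on the determinant. The first shows that \eqref{eq:local} is an equality for all $t$. A free module is the intersection of its localizations at the primes of height one, so $N=\M(B_w)$.
\end{proof}

\begin{theorem}\label{thm:comparison}
For every $B\in\cat$, the map $\loc$ is an isomorphism $\Tr_1(B)\simeq\M(B)$. Consequently, $\M(B)$ is free, and there are natural isomorphisms of graded $W$-modules
\[
\Hess(B)\simeq\mathsf D(B)/(\xi-1)\mathsf D(B),\qquad \Hess(BB')\simeq\Hess(B'B).
\]
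\end{theorem}

\begin{proof}
For the first assertion we may take $B=B_w$. The image of $\loc$ satisfies the hypotheses of Lemma~\ref{lem:criterion}, by Lemma~\ref{lem:image} and Propositions~\ref{prop:one} and~\ref{prop:deformation}. The remaining assertions follow from these two propositions and Lemma~\ref{lem:rotation}.
\end{proof}

\subsection{Rationally smooth elements}\label{ss:smooth}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $P_{e,w}=1$, we have $E=R(\ell(w))$, and $E'=pE$ for some $p$ of degree $2\ell(w)$. Each $E_t$ is either $E$ or $\alpha_tE$. Let $\Psi$ be the set of $t$ for which $E_t=\alpha_tE$. By Lemma~\ref{lem:criterion}, $p$ is a scalar multiple of $\prod_{t\in\Psi}\alpha_t$. Hence $|\Psi|=\ell(w)$.

Let $t\not\le w$ be a reflection. For each $x$ with $e<x\le w$, choose $r_x\in V^*$ such that $r_x-x^{-1}(r_x)\notin\RR\alpha_t$. This is possible because $x\notin\{e,t\}$. The endomorphism $b\mapsto r_xb-b\,x^{-1}(r_x)$ of $B_w$ kills the stalk at $x$. The product of these endomorphisms thus maps $B_w$ into $E'$. It acts on $E$ by a polynomial which is not divisible by $\alpha_t$, so $E_t=E$.

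This proves $\Psi\subset\Psi_w$. By the theorem of Carrell and Peterson \cite{Car}, which applies to all Coxeter groups in view of \cite{EW14}, the equality $P_{e,w}=1$ implies $|\Psi_w|=\ell(w)$. Hence $\Psi=\Psi_w$. The substitution $f(x)=x(m_x)$ now identifies $\M(B_w(-\ell(w)))$ with the module of splines for $\Psi_w$. It carries the action \eqref{eq:actions} of $W$ to the dot action.
\end{proof}

\subsection{Comparison with Lusztig varieties}

Suppose that $W$ is the Weyl group of a complex semisimple group $G$, with maximal torus $T$ and flag variety $\cB$. For a regular element $\mathbf s\in T$, the Lusztig variety $\overline Y_w(\mathbf s)$ consists of the $F\in\cB$ such that $(F,\mathbf sF)$ has relative position at most $w$. We take cohomology with real coefficients.

\begin{proposition}\label{prop:lusztig}
There is an isomorphism $\M(B_w)\simeq\IH_T^{*+\ell(w)}(\overline Y_w(\mathbf s))$. It identifies the action of $W$ on $\Hess(B_w)$ with the monodromy action. Hence $\widehat h$ is the Hessenberg character of \cite{BHL}, and \eqref{eq:formula} holds.
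\end{proposition}

\begin{proof}
Let $K$ be the intersection complex of the closure of the $G$-orbit indexed by $w$ in $\cB\times\cB$, placed in degree $-\ell(w)$ on that orbit. Its $G$-equivariant cohomology is $B_w$. The cohomology of its restriction to the diagonal $\Delta$ is $E$, and its cohomology with supports in $\Delta$ is $E'$ \cite{Soe92,BM}.

Let $g:\cB\to\cB\times\cB$ be the graph of $\mathbf s$. By \cite[Proposition~5.7 and its proof]{BHL}, $g^*K$ is the self-dual intersection complex of $\overline Y_w(\mathbf s)$, and its cohomology is concentrated in one parity. Thus $N=\mathbb H_T^*(\cB,g^*K)$ is free over $H_T^*(\mathrm{pt})$. Its graded rank is invariant under $v\mapsto v^{-1}$ by Poincar\'e duality.

Restriction to the finite set $g^{-1}(\Delta)=\cB^T$ embeds $N$ in $E^{\oplus W}$. The action of $H^*_T(\cB)=R\otimes_{R^W}R$ is the one in \eqref{eq:actions}. Classes pulled back along $g$ give all constant tuples. An element of $E'$ pulls back to a class with supports in $\cB^T$, and this is a sum of classes supported at single points. Hence $N\supset(E')^{\oplus W}$, and $N=\M(B_w)$ by Lemma~\ref{lem:criterion}.

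As $\mathbf s$ varies among the regular elements of $T$, the groups $N$ form a local system, since the nonequivariant groups do. It embeds in the constant system $E^{\oplus W}$, so parallel transport is the identity on tuples. Translation by a representative $\dot y$ of $y\in W$ maps $\overline Y_w(\mathbf s)$ to $\overline Y_w(\dot y\mathbf s\dot y^{-1})$, and it acts on tuples by $m\mapsto ym$. The monodromy action of $y$ is this translation followed by parallel transport. The last assertion follows from \cite[Corollaries~C and~D]{BHL}.
\end{proof}

\section{The character formula by cells}\label{s:cells}

In this section we prove Theorem~\ref{D}(2). Fix a two-sided cell $c$, let $a$ be the value of the $a$-function on $c$, and put $D=\bigoplus_{d\in\cD_c}B_d$. By (J2), for $y,z\in c$,
\begin{equation}\label{eq:unit}
\dim\mu_y^{\pm a}(DB_z)=\dim\mu_y^{\pm a}(B_zD)=\delta_{y,z}.
\end{equation}
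We fix split injections $\delta_z:B_z\to DB_z$ and $\delta'_z:B_z\to B_zD$ of degree $-a$.

\subsection{Reduction to the lowest degree}

We will use the following observation twice. Let $x,y\in c$, and let $X$ be a direct sum of objects $B_{x'}B_{y'}$ with $y'\in c$. Fix a decomposition of $X$. A summand $B_z(n)$ contributes $\mu_y^{n-2a}(B_xB_z)$ to $\mu_y^{-2a}(B_xX)$. If this is nonzero, then $y\preceq z\preceq c$, so $z\in c$. Then \eqref{eq:bound} gives both $n\le a$ and $n\ge a$. Therefore
\begin{equation}\label{eq:lowest}
\mu_y^{-2a}(B_xX)=\sum_\delta(B_x\delta)\,\mu_y^{-a}(B_xB_z),
\end{equation}
where $\delta:B_z\to X$ runs over the inclusions of the summands $B_z(a)$ with $z\in c$.

The next lemma is familiar from the construction of the unit of the asymptotic Hecke category; compare \cite{EW21}.

\begin{lemma}\label{lem:unit}
Let $x\in c$. The unit $\eta:R\to B_xB_{x^{-1}}$ can be written as $\sum_ji_j\circ\eta_j$, where $d_j\preceq x$ is a distinguished involution, $\eta_j:R\to B_{d_j}$ has degree $a(d_j)$, and $i_j$ has degree $-a(d_j)$. Moreover, there is a map $\theta:R\to D$ of degree $a$ such that $\theta B_x$ is split injective.
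\end{lemma}

\begin{proof}
The component of $\eta$ in a summand $B_z(n)$ is an element of $\Hom^n(R,B_z)$. We have $n\le a(z)$ by \eqref{eq:bound}, so the first assertion follows from (J1). The map $\eta B_x$ is split injective by the adjunction identity. Hence some $\eta_jB_x$ has nonzero class in $\mu_x(B_{d_j}B_x)$. Then $x\preceq d_j$, so $d_j\in\cD_c$, and we take $\theta=\eta_j$.
\end{proof}

Let $B\in\cat$ and $k\in\ZZ$. For $x,y,z\in c$, a map $\psi\in\Hom^{k+a}(B_z,B)$ induces
\[
\psi_*=B_x\psi:\mu_y^{-a}(B_xB_z)\longrightarrow\mu_y^k(B_xB).
\]

\begin{lemma}\label{lem:span}
For $x,y\in c$, the images of the maps $\psi_*$ span $\mu_y^k(B_xB)$.
\end{lemma}

\begin{proof}
Let $f\in\Hom^k(B_y,B_xB)$, and let $f':B_{x^{-1}}B_y\to B$ be its adjoint. Then $f=B_xf'\circ\eta B_y$. Write $\eta$ as in Lemma~\ref{lem:unit}. The class of $\eta_jB_y$ in $\mu_y(B_{d_j}B_y)$ vanishes unless $d_j\in c$. In that case it has degree $a$, so it lies in the image of $L^a$ by \eqref{eq:HL}. The map $i_jB_y$ commutes with multiplication by $\rho$ immediately to the left of $B_y$. Hence the class of $\eta B_y$ is
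\[
(B_xL^a)\beta\qquad\text{for some }\beta\in\mu_y^{-2a}(B_xB_{x^{-1}}B_y),
\]
where $L$ now acts on $B_{x^{-1}}B_y$. By \eqref{eq:lowest}, $\beta=\sum_\delta(B_x\delta)\beta_\delta$. The class of $f$ is therefore $\sum_\delta(f'\circ L^a\circ\delta)_*\beta_\delta$, and each $f'\circ L^a\circ\delta$ has degree $k+a$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $z\in c$ and $\psi\in\Hom^{k+a}(B_z,B)$. If $D\psi\circ\delta_z$ has class zero in $\mu_z^k(DB)$, then $\psi_*=0$ for all $x,y\in c$.
\end{lemma}

\begin{proof}
Put $g=D\psi\circ\delta_z$, and let $\beta\in\mu_y^{-a}(B_xB_z)$. By \eqref{eq:lowest} and \eqref{eq:unit}, there is a class $\beta'\in\mu_y^{-a}(B_xB_z)$ such that
\[
(\delta'_xB_z)\beta=(B_x\delta_z)\beta'\qquad\text{in }\mu_y^{-2a}(B_xDB_z).
\]
Apply $B_xD\psi$, and then multiply by $\rho^a$ immediately to the right of $B_x$. This gives
\[
\bigl((L^a\circ\delta'_x)B\bigr)\,\psi_*\beta=(B_xg)\,L^a\beta'.
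\]
By hypothesis, $g$ is a sum of composites which begin with a map $B_z\to B_{z'}$ of positive degree. Such a map sends $L^a\beta'$ into a degree greater than $a$ of $\mu_y(B_xB_{z'})$. So the right-hand side vanishes by \eqref{eq:bound}. On the other hand, $L^a\circ\delta'_x:B_x\to B_xD$ is split injective by \eqref{eq:HL}. Hence $\psi_*\beta=0$.
\end{proof}

\subsection{The cell filtration}

For a lower set $I$, the space $\Tr_I(B)\otimes_\OO\KK$ is stable under $\hecke$ by \eqref{eq:reduce}. Define
\[
\Tr_c(B)=\Tr_{\preceq c}(B)/\Tr_{\prec c}(B).
\]
By Proposition~\ref{prop:zero}, this is a free $\OO$-module whose reduction modulo $\xi$ is $\bigoplus_{x\in c}\mu_x(B_xB)$. Refining $\preceq$ to a total order on the cells, and using the semisimplicity of $\hecke\otimes\KK$, we obtain an isomorphism of graded $\hecke$-modules
\begin{equation}\label{eq:sum}
\mathsf D(B)\otimes_\Lambda\KK\simeq\bigoplus_c\Tr_c(B)\otimes_\OO\KK.
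\end{equation}

\begin{lemma}\label{lem:family}
If $\widetilde\chi$ occurs in $\Tr_c(B)\otimes\KK$, then $\chi\in\cF_c$.
\end{lemma}

\begin{proof}
Let $\chi\in\cF_{c'}$. An element $C'_y$ acts by zero on $\Tr_c(B)\otimes\KK$ unless $c\preceq y$. By the last paragraph of Subsection~\ref{ss:cells}, this gives $c\preceq c'$. The opposite relation will follow if $[D]$ acts invertibly.

Let $x\in c$ and $f:B_x\to B_xB$. Take $\theta$ as in Lemma~\ref{lem:unit}, put $i=\theta B_x$, and choose a homogeneous $p$ with $p\circ i=\mathrm{id}$. By \eqref{eq:bound} and \eqref{eq:unit}, every summand $B_y(n)$ of $\ker p$ has $y\prec c$ or $n>-a$. Formula \eqref{eq:reduce} then gives
\[
\xi^a\cl{Df}\equiv\cl{pB\circ Df\circ i}=\cl{pB\circ iB\circ f}=\cl f\pmod{\xi\Tr_c(B)}.
\]
Thus $\xi^a[D]$ preserves $\Tr_c(B)$ and reduces to the identity.
\end{proof}

For $z\in c$, let $\Theta_z$ be the character of $W$ corresponding to the $\hecke$-module $\Tr_c^{-a}(B_z)\otimes\KK$. Its constituents lie in $\cF_c$ by Lemma~\ref{lem:family}.

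\begin{theorem}\label{thm:cells}
For every $w\in W$, we have $\widehat h(C'_w)=\sum_c\sum_{d\in\cD_c}\sum_{z\in c}h_{d,w,z}\Theta_z$.
\end{theorem}

\begin{proof}
Fix $c$ and $k$. For $z\in c$, let $n_z=\dim\mu_z^k(DB_w)$. This is the coefficient of $v^k$ in $\sum_{d\in\cD_c}h_{d,w,z}$. Choose $n_z$ elements of $\Hom^{k+a}(B_z,B_w)$ which span it modulo the kernel of the linear map
\[
\Hom^{k+a}(B_z,B_w)\longrightarrow\mu_z^k(DB_w),\qquad\psi\mapsto D\psi\circ\delta_z.
\]
Together they form a map $Z=\bigoplus_{z\in c}B_z^{\oplus n_z}\to B_w$ of degree $k+a$.

For $x\in c$, the induced map $\mu_x^{-a}(B_xZ)\to\mu_x^k(B_xB_w)$ is surjective by Lemmas~\ref{lem:span} and~\ref{lem:detect}. Its source has dimension $\sum_zn_z\gamma_{x,z}^x$, and so does its target, by (J3). Hence the map of free $\OO$-modules
\[
\Tr_c^{-a}(Z)\longrightarrow\Tr_c^k(B_w)
\]
is an isomorphism modulo $\xi$, and therefore an isomorphism. It commutes with $\hecke$ after tensoring with $\KK$. So $\Tr_c^k(B_w)\otimes\KK$ corresponds to the character $\sum_zn_z\Theta_z$.

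Now sum over $c$ using \eqref{eq:sum}. Since $\mathsf D^k(B_w)$ is free over $\Lambda$, its character specializes at $\xi=1$ to that of $\Hess^k(B_w)$, by Theorem~\ref{thm:comparison}.
\end{proof}

\section{The Fourier pairing}\label{s:fourier}

We first show that $\widehat h$ is given by a matrix of real numbers, and then identify this matrix.

\subsection{The coefficient matrix}

For $\chi\in\Irr W$, let $\Feg_\chi(u)$ be its graded multiplicity in the coinvariant algebra of $W$. The generic degrees $\Deg_\psi(u)$ are defined by
\[
p_W(u)\,\tau=\sum_\psi\Deg_\psi(u)\,\widetilde\psi,\qquad p_W(u)=\sum_{w\in W}u^{\ell(w)}.
\]

\begin{proposition}\label{prop:matrix}
There are real numbers $c_{\chi,\psi}$, which vanish unless $\chi$ and $\psi$ lie in the same family, such that
\[
\widehat h(b)=\sum_{\chi,\psi}c_{\chi,\psi}\,\widetilde\psi(b)\,\chi\quad(b\in\hecke),\qquad \Deg_\psi=\sum_\chi c_{\chi,\psi}\Feg_\chi.
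\]
\end{proposition}

\begin{proof}
Let $\chi\in\cF_c$, and let $\widehat h_\chi$ be the coefficient of $\chi$ in $\widehat h$. Define a linear form $\lambda$ on $J$ by letting $\lambda(t_z)$ be the multiplicity of $\chi$ in $\Theta_z$. It vanishes on $J_{c'}$ for $c'\ne c$. Theorem~\ref{thm:cells} says that $\widehat h_\chi=\lambda\circ\Phi$. Since $\widehat h_\chi$ is a trace and $\Phi$ is an isomorphism over $\RR(v)$, the form $\lambda$ is a trace on $J_c$. It is thus a real linear combination of the $\psi_J$ with $\psi\in\cF_c$. This proves the first formula.

The $W$-invariants of $\M(B)$ are the constant tuples, so they form a copy of $E(B)$. On the other hand, $\M(B)\simeq R\otimes\Hess(B)$ as a graded $W$-module, because $\M(B)$ is free. Comparing the graded ranks of the invariants over $R^W$, we find
\[
\sum_\chi\widehat h_\chi([B])\Feg_\chi(u)=p_W(u)\,\tau([B]).
\]
The second formula follows from the linear independence of the characters $\widetilde\psi$.
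\end{proof}

\subsection{Noncrystallographic types}

Let $W$ have type $I_2(m)$, $H_3$ or $H_4$. We need the following facts about its families; see \cite{Alv,GP}.

In type $I_2(m)$, the trivial and sign characters form families by themselves. The remaining family contains the two-dimensional characters $\chi_j$ for $1\le j<m/2$, with fake degrees $u^j+u^{m-j}$. For even $m$ it also contains two linear characters $\epsilon_1$ and $\epsilon_2$, both of fake degree $u^{m/2}$. The diagram automorphism exchanges these two and fixes all other irreducible characters.

In types $H_3$ and $H_4$, with one exception, a family has at most two members, and two members of a family have fake degrees of different valuations. The exception is the family $\cF_0$ of $H_4$. It consists of those $16$ of the $34$ irreducible characters which satisfy $\chi\otimes\sgn=\chi$.

Of the pairing of Lusztig and Malle we use only the following properties \cite{Lus93,Lus94}; see also \cite{GM}.
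\begin{enumerate}
\item[(F1)] It is real and symmetric, and it vanishes on characters in different families.
\item[(F2)] $\Deg_\psi=\sum_\chi\{\chi,\psi\}\Feg_\chi$ for all $\psi\in\Irr W$.
\item[(F3)] In type $I_2(m)$ with $m$ even, it is invariant under the diagram automorphism, and $\{\epsilon_1,\epsilon_1\}-\{\epsilon_2,\epsilon_1\}=1$.
\end{enumerate}

\begin{lemma}\label{lem:H4}
The fake degrees of the characters in $\cF_0$ are linearly independent over $\RR$.
\end{lemma}

\begin{proof}
Let $f$ be a linear combination of these characters whose fake degree is zero. Then $f$ is supported on the rotation subgroup $W^+$, and Molien's formula gives
\begin{equation}\label{eq:molien}
\sum_{w\in W^+}\frac{f(w)}{\det(1-uw)}=0.
\end{equation}

Identify $V$ with the quaternions. Then $W^+$ consists of the maps $p\mapsto lp\bar r$, with $l$ and $r$ in the binary icosahedral group. The real parts of $l$ and $r$ are $\cos\theta$ and $\cos\theta'$, where, in degrees,
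\[
\theta,\theta'\in\{0,36,60,72,90,108,120,144,180\}.
\]
The map has rotation angles $\theta'\pm\theta$. Normalize these to a pair $\{\alpha,\beta\}$ in $[0,180]$. We obtain nine pairs with $\alpha=\beta$, and the sixteen pairs
\begin{gather*}
\{36,108\},\ \{108,180\},\ \{180,36\},\qquad\{144,72\},\ \{72,0\},\ \{0,144\},\\
\{0,180\},\ \{0,120\},\ \{60,180\},\\
\{12,132\},\ \{18,162\},\ \{24,96\},\ \{30,150\},\ \{48,168\},\ \{54,126\},\ \{84,156\}.
\end{gather*}
The number of conjugacy classes of $W$ in $W^+$ is the number of orbits of $\otimes\sgn$ on $\Irr W$, which is $16+9=25$. Hence each of the $25$ pairs belongs to a single class. Let $F_{\alpha\beta}$ be the sum of $f$ over this class. We must show that $F=0$.

Put $y=u+u^{-1}$ and $c_\alpha=2\cos\alpha$. Equation \eqref{eq:molien} becomes
\[
\sum_{\{\alpha,\beta\}}\frac{F_{\alpha\beta}}{(y-c_\alpha)(y-c_\beta)}=0.
\]
The double poles give $F_{\alpha\alpha}=0$, and the residues give $\sum_{\beta\ne\alpha}F_{\alpha\beta}/(c_\alpha-c_\beta)=0$ for each $\alpha$. So $F_{\alpha\beta}/(c_\alpha-c_\beta)$ is a one-cycle on the graph whose edges are the sixteen pairs. The cycles of this graph are spanned by the two triangles in the first line of the list. Multiplication by $-1\in W$ exchanges these triangles. Therefore $F=k_1F_1+k_2F_2$, where $F_1$ is supported on the first triangle with the values $c_\alpha-c_\beta$ below, and $F_2$ is its translate by $-1$.

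Let $\chi'$ and $\sigma'$ be the conjugates under $\sqrt5\mapsto-\sqrt5$ of the irreducible characters
\[
V:\ c_\alpha+c_\beta,\qquad \Sym^2V-\mathbf 1:\ c_\alpha^2+c_\alpha c_\beta+c_\beta^2-3.
\]
They do not vanish on reflections, so they lie outside $\cF_0$ and are orthogonal to $f$. With $\kappa=(1+\sqrt5)/2$ and $\bar\kappa=1-\kappa$, the values are
\[
\begin{array}{c|ccc}
&\{36,108\}&\{108,180\}&\{180,36\}\\\hline
F_1&\sqrt5&\bar\kappa+2&-\kappa-2\\
\chi'&1&\kappa-2&\bar\kappa-2\\
\sigma'&-1&2-\kappa&2-\bar\kappa
\end{array}
\]
Thus $\sum F_1\chi'=5\sqrt5$ and $\sum F_1\sigma'=-5\sqrt5$. We have $\chi'(-w)=-\chi'(w)$ and $\sigma'(-w)=\sigma'(w)$. The two orthogonality relations therefore read $k_1-k_2=0$ and $k_1+k_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If $W=W_1\times W_2$, Lemma~\ref{lem:criterion} shows that $\M(B_{(w_1,w_2)})=\M(B_{w_1})\otimes_\RR\M(B_{w_2})$. The pairing of a product is the product of the pairings. We may thus assume that $W$ is irreducible and, by Proposition~\ref{prop:lusztig}, not a Weyl group.

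Fix $\psi\in\Irr W$. By Proposition~\ref{prop:matrix}, (F1) and (F2), the class function
\[
f_\psi=\sum_\chi\bigl(c_{\chi,\psi}-\{\chi,\psi\}\bigr)\chi
\]
lies in the span of a single family and has fake degree zero. In types $H_3$, $H_4$ and $I_2(m)$ with $m$ odd, the fake degrees in each family are linearly independent, by Lemma~\ref{lem:H4} and the facts recalled before it. So $f_\psi=0$ in these types.

In type $I_2(m)$ with $m$ even, $f_\psi$ is a multiple of $\nu=\epsilon_1-\epsilon_2$. Both sides of \eqref{eq:formula} commute with the diagram automorphism. Their difference is therefore
\[
k\,(\widetilde\epsilon_1-\widetilde\epsilon_2)(\widehat C_w)\,\nu
\]
for a constant $k$. Take $w$ to be the simple reflection $s$ with $\epsilon_1(s)=1$, so that $(\widetilde\epsilon_1-\widetilde\epsilon_2)(\widehat C_s)=1+u$. The splines for $\{s\}$ supported on $\{e,s\}$ have the $s$-invariant basis $(1,1)$, $(\alpha_s,-\alpha_s)$. By Theorem~\ref{B}, $\widehat h(\widehat C_s)=(1+u)\operatorname{Ind}_{\langle s\rangle}^W\mathbf 1$, whose inner product with $\nu$ is $1+u$. By (F3), the right-hand side of \eqref{eq:formula} has the same inner product with $\nu$. Hence $k=0$.
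\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
By Theorem~\ref{C}, the polynomial is the graded multiplicity of $\chi$ in $\Hess(B_w(-\ell(w)))$. This module lies in nonnegative even degrees, as $E(B_w(-\ell(w)))$ does. By Theorem~\ref{thm:cells}, the polynomial is $v^{\ell(w)}$ times a sum of structure constants $h_{d,w,z}$. By \eqref{eq:HL}, each of these is a sum of expressions $v^{-n}+v^{-n+2}+\dots+v^n$.
\end{proof}

\begin{example}
Let $W=\langle s,t\rangle$ have type $I_2(5)$. Every element is rationally smooth. On the family $\{\chi_1,\chi_2\}$, the pairing has matrix
\[
\frac1{10}\begin{pmatrix}5-\sqrt5&5+\sqrt5\\5+\sqrt5&5-\sqrt5\end{pmatrix}.
\]
The characters $\widetilde\chi_1$ and $\widetilde\chi_2$ take the values $u(3+\sqrt5)/2$ and $u(3-\sqrt5)/2$ at $\widehat C_{st}$. Theorems~\ref{B} and~\ref{C} give
\[
P_{\{s,t\}}(u)=(1+u)^2\,\mathbf 1+u(\chi_1+2\chi_2).
\]
\end{example}

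\end{document}
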